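\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcounter{pg}[subsection]
\renewcommand{\thepg}{\thesubsection.\arabic{pg}}
\newcommand{\parag}{\par\medskip\refstepcounter{pg}\noindent{\bf\thepg}\ --- }

\def\GB{{\mathcal B}}\def\HH{{\bf H}}\def\Val{{\mathcal V}}
\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\fg{{\mathfrak g}}\def\fh{{\mathfrak h}}\def\ft{{\mathfrak t}}
\def\fs{{\mathfrak s}}\def\fu{{\mathfrak u}}\def\fp{{\mathfrak p}}
\def\pG{{\sf G}}\def\pU{{\sf U}}\def\pT{{\sf T}}
\def\rk{\operatorname{rk}}\def\Aut{\operatorname{Aut}}\def\sgn{\operatorname{sgn}}

\begin{document}
\begin{center}
{\large\bf Rigidity of the orbit graph of a spherical subgroup}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
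The orbits of a spherical subgroup $H$ in the flag variety of a complex reductive group $G$ are the vertices of a finite labeled graph $\Gamma(G/H)$, which records the weak order and Knop's action of the Weyl group. We prove that every isomorphism between two such graphs is induced by an element of $G$, and that the same holds for coverings. In particular, the graph is a complete invariant of a spherically closed subgroup. For any spherical subgroup, it determines the Bruhat order and the orbit closures. We also compute its automorphism group. The proof starts from the orbits of minimal rank.

\section{Introduction}

Fix a connected reductive group $G$ over the complex numbers, with Weyl group $W$ and flag variety $\GB$. Consider a {\it spherical} subgroup $H$ of $G$, so that the set $\HH(\GB)$ of its orbits in $\GB$ is finite. Each simple root $\alpha$ defines a fibration of $\GB$ by projective lines. When the lines through an orbit $V$ sweep out a dense subset of the closure of a larger orbit $V'$, one draws an edge labeled by $\alpha$ from $V$ to $V'$. The edge is doubled if these lines meet $V$ twice. One obtains the graph $\Gamma(G/H)$ of \cite{Br01,Res04}, which goes back to \cite{RS,Kn95}.

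In this article, we determine how much of $H$ is remembered by this graph. The graph depends only on the partition of $\GB$ into orbits, up to translation. We show that nothing else is lost.

\begin{theo}\label{th:main}
Let $H$ and $H'$ be spherical subgroups of $G$. Let $\varphi:\Gamma(G/H)\to\Gamma(G/H')$ be an isomorphism or, more generally, a covering. Then there exists $g\in G$ such that
$$\varphi(H.x)=H'.gx\qquad\text{for all }x\in\GB.$$
If $H$ and $H'$ have finite index in their normalizers, one can choose $g$ so that it also maps the Lie algebra of $H$ onto that of $H'$.
\end{theo}

Isomorphisms are required to preserve the labels, the orientations and the double edges. Coverings are defined in Paragraph~\ref{par:cov}. They are the maps which look locally like the one given by a subgroup of finite index.

Denote by $\widehat H$ the group of all elements of $G$ which stabilize each $H$-orbit in $\GB$. Recall that $H$ is {\it spherically closed} if it contains every element of $N_G(H)$ which stabilizes each orbit of codimension one. Self-normalizing spherical subgroups are examples.

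\begin{theo}\label{th:cons}
Let $H$ and $H'$ be spherical subgroups of $G$.
\begin{enumerate}
\item The graphs $\Gamma(G/H)$ and $\Gamma(G/H')$ are isomorphic if and only if $\widehat H$ and $\widehat{H'}$ are conjugate.
\item If $H$ is spherically closed, then $\widehat H=H$. So two spherically closed subgroups with isomorphic graphs are conjugate.
\item The automorphism group of $\Gamma(G/H)$ is the finite abelian group $N_G(\widehat H)/\widehat H$. It is trivial if $H$ is self-normalizing.
\item Every covering $\Gamma(G/H)\to\Gamma(G/H')$ is the quotient by a group of automorphisms.
\end{enumerate}
\end{theo}

Ressayre observes in \cite{Res10} that the Bruhat order can be read off the graph for the pairs $(G,H)$ of minimal rank, and points to the lack of such a description for the other pairs. Theorem~\ref{th:main} shows that the information is always present: an isomorphism of graphs preserves the Bruhat order. It even matches orbit closures which are translates of each other, so that smoothness, normality and local intersection cohomology are invariants of a vertex of the graph. Our results are uniqueness statements. We give no combinatorial rule for these invariants, and we do not characterize the graphs which occur.

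Three examples delimit the statement. In ${\rm SL}_2$, a Borel subgroup and the normalizer of a maximal torus are distinguished only by a double edge. The two maximal parabolic subgroups of ${\rm SL}_3$ give isomorphic $W$-sets, so Knop's action alone is not sufficient. Finally, ${\rm SO}_4$ and its normalizer in ${\rm SL}_4$ have the same spherical closure, but they have $13$ and $10$ orbits. So the graph is a finer invariant than the spherical closure.\medskip

Let us describe the related results. Most of the literature goes from the subgroup to the graph: see \cite{RS} for symmetric subgroups, \cite{GP} for subgroups of a Borel subgroup, and \cite{Res10} for the pairs of minimal rank. In the other direction, a symmetric pair is determined by its Vogan diagram \cite[Chapter~VI]{Kna}, and a semisimple pair of minimal rank by an involution of the vertices of the Dynkin diagram \cite[Section~4]{Res10}. Both are data attached to a closed orbit, and these two results are the closest to ours. For a general $H$, Knop \cite{Kn95} recovered the little Weyl group from the stabilizer of the open orbit, and Losev \cite{Lo1} proved that $H$ is determined by its weight lattice, its valuation cone and its colors. Losev's invariants consist of vectors, whereas the graph carries none. Moreover, they involve only the largest orbits, whereas an isomorphism may permute the smallest ones and fix all the others, as happens for ${\rm SO}_4$.

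We overcome both difficulties at the orbits of minimal rank. As in \cite{Res10}, we sort the roots of $G$ according to their restrictions to a maximal torus $S$ of $H$. The main step shows that the graph determines $S$ and the limits of the Lie algebra of $H$ under a maximal torus of $G$. We describe these limits by initial terms, as in \cite{GGMS}. Degenerations of spherical subalgebras were used by Avdeev \cite{Av} to compute spherical roots. We conclude by means of two theorems of Losev: the one above, and the smoothness of Demazure embeddings \cite{Lo2}.

In Section~\ref{sec:graph}, we show that the graph is generated by its orbits of minimal rank. In Section~\ref{sec:torus}, we recover $S$ and the limits. In Section~\ref{sec:lie}, we recover the Lie algebra and prove the theorems.

\section{The graph and its orbits of minimal rank}\label{sec:graph}

\subsection{Strings and coverings}

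\parag
Lie algebras are denoted by German letters, and $G$ acts on subspaces of $\fg$ by the adjoint action. We denote by $B_x$ the stabilizer in $G$ of $x\in\GB$. The character groups of all the $B_x$ are canonically identified. This group contains the set $\Delta$ of simple roots, and $W$ acts on it.

For a spherical subgroup $H$, the group $N_G(H)/H$ is commutative and
\begin{equation}\label{eq:norm}
N_G(H)=N_G(H^\circ)=N_G(\fh),
\end{equation}
see \cite[Section~3.1]{Lo1}. So $H$ has finite index in its normalizer if and only if $\fh$ is self-normalizing. The group $\widehat H$ is closed and has the same orbits as $H$. It has finite index in its normalizer, because the connected group $N_G(\widehat H)^\circ$ permutes the orbits trivially.

\parag
Let $x\in\GB$ and $\alpha\in\Delta$. Let $P\supset B_x$ be the minimal parabolic subgroup attached to $\alpha$, and let $\ell=P.x$ be the line of type $\alpha$ through $x$. The $H$-orbits which meet $\ell$ form an {\it $\alpha$-string}. They correspond to the orbits in $\ell$ of the image $\bar H$ of $H\cap P$ in $\Aut(\ell)\simeq{\rm PGL}_2$. The Lie algebra $\bar\fh$ is not zero, and we define the {\it $\alpha$-position} of $H.x$ as follows.
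\begin{itemize}
\item If $\bar\fh=\mathfrak{sl}_2$, the string has one element. Its position is $\pG$.
\item If $\bar\fh$ is a Borel subalgebra or the nilradical of one, the string has two elements, joined by a simple edge {\it of type $U$}. The position is $\pU^-$ for the smaller one and $\pU^+$ for the larger one.
\item If $\bar\fh$ is a Cartan subalgebra, then $\bar H$ is a torus or the normalizer of a torus. In the first case, two small orbits are joined to a large one by simple edges {\it of type $T$}. In the second case, one small orbit is joined to a large one by a double edge {\it of type $N$}. In both cases, the position is $\pT^-$ for a small orbit and $\pT^+$ for the large one.
\end{itemize}
If an edge labeled by $\alpha$ goes from $V$ to $V'$, we say that $\alpha$ {\it raises} $V$ to $V'$. Every orbit other than the open one is raised by some simple root. Knop \cite{Kn95} proved that $W$ acts on $\HH(\GB)$ by the following rule: $s_\alpha$ exchanges the two elements of an $\alpha$-string of type $U$, exchanges the two small elements of an $\alpha$-string of type $T$, and fixes the other orbits.

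\parag\label{par:cov}
A {\it covering} $\Gamma(G/H)\to\Gamma(G/H')$ is a map between the sets of vertices which, for each $\alpha\in\Delta$, preserves the $\alpha$-positions and sends every $\alpha$-string onto an $\alpha$-string.

Thus a covering is bijective on each string, except that it may fold a string of type $T$ onto one of type $N$. It is $W$-equivariant and it commutes with raising. The open orbit is the only vertex with no position $\pU^-$ or $\pT^-$. So a vertex is open if and only if its image is.

The isomorphisms of graphs are the bijective coverings. If $K$ has finite index in $H$, the map $K.x\mapsto H.x$ is a covering, since $\bar K$ and $\bar H$ have the same Lie algebra.

\parag
For $V=H.x$, let $\mathfrak a(V)$ be the $\QQ$-vector space spanned by the characters of $B_x$ which are trivial on $H_x$. Its dimension $\rk(G)-\rk(H_x)$ is the {\it rank} of $V$. By \cite{Kn95}, we have
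\begin{equation}\label{eq:aW}
\mathfrak a(wV)=w\,\mathfrak a(V)\qquad\text{for all }w\in W.
\end{equation}
If $\alpha$ raises $V=H.x$ to $V'$ by an edge of type $T$ or $N$, then
\begin{equation}\label{eq:aT}
\mathfrak a(V')=\mathfrak a(V)\oplus\QQ\alpha .
\end{equation}
Indeed, $\alpha$ is then non-zero on $\fh_x=\fh\cap\fp$. Its kernel lies in the radical of $\fp$ and is the isotropy algebra of a general point of $\ell$.

The {\it type} of $V=H.x$ is the $H$-conjugacy class of the maximal tori of $H_x$. We will use the main theorem of \cite{Res05}: {\it two elements of $\HH(\GB)$ are in the same $W$-orbit if and only if they have the same type.}

\subsection{The bottom of the graph}

\parag
Let $S$ be a subtorus of $H$. For any $V\in\HH(\GB)$, a comparison of tangent spaces shows that the orbits of the centralizer $H^S$ are open in $V^S$. The components of $\GB^S$ are $G^S$-isomorphic to the flag variety of $G^S$. Hence $H^S$ is spherical in $G^S$.

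Assume now that $S$ is a maximal torus of $H$, and set $L=G^S$. Then $(H^S)^\circ=S\times U_L$ for a unipotent group $U_L$. This group has an open orbit in the flag variety of $L$, so it is a maximal unipotent subgroup of $L$. Choose a maximal torus $T$ of the Borel subgroup $N_L(U_L)$ of $L$. We say that such a maximal torus of $G$ is {\it adapted to $H$}. By construction,
\begin{equation}\label{eq:zero}
\fh\cap\ft=\fs,\qquad\text{and}\qquad \fh^S=\fs\oplus\fu_L\ \text{ is $T$-stable}.
\end{equation}
Let $\Phi$ be the set of roots of $T$, and fix root vectors $e_\beta\in\fg_\beta$.

\begin{lemma}\label{lem:fixed}
Let $T$ be adapted to $H$, let $x\in\GB^T$ and let $\alpha\in\Delta$. Denote by $x'$ the second $T$-fixed point of $\ell$, and by $\beta\in\Phi$ the simple root of $(B_x,T)$ corresponding to $\alpha$. Then:
\begin{enumerate}
\item the $\alpha$-position of $H.x$ is not $\pT^+$, and $s_\alpha(H.x)=H.x'$;
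\item this position is $\pG$ or $\pU^-$ if and only if $\fh$ meets $e_\beta+\fp^u$, where $\fp^u$ is the nilradical of $\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surjection $\fh\cap\fp\to\bar\fh$ is $S$-equivariant. The position is $\pG$ or $\pU^-$ exactly when $\bar\fh$ contains the image of $e_\beta$.

Assume that $\beta$ is non-trivial on $S$. Then $\bar H$ contains the torus of $\Aut(\ell)$ which fixes $x$ and $x'$. So its finite orbits are contained in $\{x,x'\}$, and (1) follows in each case. If $\bar\fh$ contains the image of $e_\beta$, lift it to an $S$-eigenvector of $\fh\cap\fp$. This lift has no component in $\ft\oplus\fg_{-\beta}$, so it lies in $e_\beta+\fp^u$. The converse is clear.

Assume that $\beta$ is trivial on $S$. Then $\bar\fh$ is the image of $\fh^S\cap\fp$. The image of $\fs$ is zero, and exactly one of $e_\beta$ and $e_{-\beta}$ lies in $\fu_L$. So $\bar\fh$ is spanned by the image of this vector. The string has type $U$, the fixed point of $\bar H$ is $x$ or $x'$, and both assertions follow.
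\end{proof}

By the lemma, the orbits which meet $\GB^T$ form one $W$-orbit. By \cite{Res05}, it consists of all the orbits whose type is the class of maximal tori of $H$, that is, of the orbits of minimal rank. We call it the {\it bottom} of $\Gamma(G/H)$. The pairs studied in \cite{Res10} are those for which the bottom is the whole graph.

\parag
The next proposition locates the bottom in terms of the graph alone.

\begin{prop}\label{prop:bottom}
\begin{enumerate}
\item The bottom is the only $W$-orbit in which the position $\pT^+$ never occurs. In particular, a covering maps the bottom onto the bottom.
\item Every vertex is obtained from any given vertex of the bottom by successively applying elements of $W$ and raising along edges of type $T$ or $N$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:fixed}, $\pT^+$ does not occur in the bottom. Let $V=H.x$ be outside the bottom. A maximal torus $R$ of $H_x$ is then not maximal in $H$. Set $M=G^R$, and choose a parabolic subgroup of $G$ with Levi subgroup $M$. The Borel subgroups contained in it form a subvariety $\GB_M$ of $\GB$. It is a copy of the flag variety of $M$, and its lines are lines of $\GB$.

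The torus $R$ fixes $\GB_M$ pointwise. Since $M.x$ is $M$-isomorphic to $\GB_M$, it is a maximal torus of the stabilizer in $H^R$ of some point of $\GB_M$. So the $H^R$-orbits of maximal rank in $\GB_M$ are exactly those of type $R$. On the other hand, the stabilizer of a point of a closed $H^R$-orbit contains a maximal torus of $H$.

Take an increasing path from a closed orbit to the open orbit in $\Gamma(M/H^R)$. By \eqref{eq:aW} and \eqref{eq:aT}, it contains an edge of type $T$ or $N$, and the last such edge ends at an orbit $H^R.y$ of maximal rank. Thus $H^R.y$ has position $\pT^+$ for some line $\ell\subset\GB_M$ through $y$. Since $R$ acts trivially on $\ell$, the algebras $\fh\cap\fp$ and $\fh^R\cap\fp$ have the same image in the Lie algebra of $\Aut(\ell)$. So $H.y$ has position $\pT^+$. A torus of $H_y$ containing $R$ lies in $H^R$, so $H.y$ has type $R$. By \cite{Res05}, it belongs to $WV$. This proves (1).

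Now $H.y$ is raised from an orbit of smaller rank by an edge of type $T$ or $N$. So (2) follows by induction on the rank.
\end{proof}

\section{Recovering the maximal torus}\label{sec:torus}

In this section, $\fh$ is self-normalizing and $T\supset S$ is adapted to $H$.

\subsection{Initial terms}

\parag
Let $E$ be the real vector space spanned by the one-parameter subgroups of $T$, and let $E_S$ be the subspace spanned by those of $S$. Let $A\subset E^*$ be the annihilator of $E_S$. Two roots are {\it equivalent} if their difference lies in $A$. Put $\fg_0=\ft$. For $\beta\in\Phi$ and $\lambda\in E$, set
$$
F_\beta(\lambda)=1\quad\text{if $\fh$ meets}\quad e_\beta+\bigoplus_{\delta\in\Phi\cup\{0\},\ \delta(\lambda)>\beta(\lambda)}\fg_\delta,
$$
and $F_\beta(\lambda)=0$ otherwise. The algebra $\fh$ is the sum of its $S$-weight spaces. Together with \eqref{eq:zero}, this gives two properties.
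\begin{itemize}
\item[(F1)] If $\beta\in A$, then $F_\beta$ is constant. Its value is $1$ if and only if $e_\beta\in\fu_L$.
\item[(F2)] If $\beta\notin A$, then $F_\beta(\lambda)$ depends only on the set of roots $\delta$ equivalent to $\beta$ such that $\delta(\lambda)>\beta(\lambda)$. In particular, $F_\beta$ is invariant under translation by $E_S$.
\end{itemize}

We say that $\lambda$ is {\it generic} if it lies on none of the hyperplanes $(\beta-\delta)^\perp$, where $\beta\neq\delta$ are roots. The generic points form finitely many open {\it cells}. The set $I(\lambda)=\{\beta: F_\beta(\lambda)=1\}$ is constant on each cell. If $\lambda$ is a generic one-parameter subgroup, then, in the Grassmannian of $\fg$,
\begin{equation}\label{eq:lim}
\lim_{t\to0}\lambda(t)\fh=\fs\oplus\bigoplus_{\beta\in I(\lambda)}\fg_\beta .
\end{equation}
Equivalently, write $\fh=\fs\oplus\fh_1$ with $\fh_1\subset\bigoplus_{\beta\in\Phi}\fg_\beta$. Among the subsets $I\subset\Phi$ which index a non-zero Pl\"ucker coordinate of $\fh_1$, the set $I(\lambda)$ is the only one which minimizes $\sum_{\beta\in I}\beta(\lambda)$.

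\parag
Call a hyperplane {\it active} if it separates two adjacent cells on which $I$ takes different values.

\begin{lemma}\label{lem:active}
The intersection of the active hyperplanes is $E_S$.
\end{lemma}

\begin{proof}
By (F1) and (F2), every active hyperplane contains $E_S$. These hyperplanes are rational. Let $\nu$ be a one-parameter subgroup lying on all of them, and let $\lambda$ be generic. For large $k$, the points $\lambda+k\nu$ and $\lambda-k\nu$ are generic, and no active hyperplane separates them. So $I(\lambda+k\nu)=I(\lambda-k\nu)$. The first set minimizes the $\nu$-weight of a non-zero Pl\"ucker coordinate of $\fh_1$, and the second one maximizes it. Hence all these coordinates have the same $\nu$-weight, and $\nu$ normalizes $\fh$. Since $\fh$ is self-normalizing and $\fh\cap\ft=\fs$, we get $\nu\in E_S$.
\end{proof}

\subsection{A computation in the plane}

\parag
By Lemma~\ref{lem:fixed}, the graph gives the values of $F_\beta$ on the hyperplane $\beta^\perp$ only. We now show how to detect the active hyperplanes from these values.

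Let $\Pi\subset E^*$ be a plane spanned by roots. Fix $\lambda_0\in\Pi^\perp$ which is {\it general}, in the sense that every difference of two roots vanishing at $\lambda_0$ lies in $\Pi$. Then every root vanishing at $\lambda_0$ lies in $\Pi$. Fix a Euclidean structure on $E$ and use it to view $\Pi$ as a plane in $E$. Let $J$ be a rotation of $\Pi$ by a right angle. For $\delta\in\Phi\cap\Pi$ and $\mu\in\Pi$, set
$$f_\delta(\mu)=F_\delta(\lambda_0+\epsilon\mu)\qquad\text{for small }\epsilon>0.$$
Define a quadratic form on $\Pi$ by
$$q(\mu)=\sum_{\delta\in\Phi\cap\Pi}\big(f_\delta(J\delta)-f_\delta(-J\delta)\big)\,(\delta,\mu)^2 .$$

\begin{lemma}\label{lem:plane}
Assume that $f_\beta(J\beta)\neq f_\beta(-J\beta)$ for some $\beta\in\Phi\cap\Pi$. Then $\Pi\cap A$ is a line. It is the only line $\RR\gamma$ of $\Pi$ such that
\begin{equation}\label{eq:q}
q(J\gamma)=0\qquad\text{and}\qquad\frac{d}{dt}\Big|_{t=0}q(J\gamma+t\gamma)>0 .
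\end{equation}
\end{lemma}

\begin{proof}
At the point $\lambda_0+\epsilon\mu$, the comparison of a root in $\Pi$ with a root outside $\Pi$ does not depend on $\mu$. So all the $f_\delta$ are constant if $\Pi\cap A=0$, by (F2). They are also constant if $\Pi\subset A$, by (F1). Hence $\Pi\cap A=\RR\gamma$ for some unit vector $\gamma$, and $f_\delta(\mu)$ depends only on the sign of $(\gamma,\mu)$. Set
$$\sigma=J\gamma,\qquad d(\delta)=f_\delta(\gamma)-f_\delta(-\gamma).$$
Since $(\gamma,J\delta)=-(\sigma,\delta)$, we have
$$f_\delta(J\delta)-f_\delta(-J\delta)=-\sgn(\sigma,\delta)\,d(\delta).$$
In particular, $(\sigma,\beta)\neq0$ and $d(\beta)\neq0$.

For $c\neq0$, let $\Phi_c$ be the set of $\delta\in\Phi\cap\Pi$ such that $(\sigma,\delta)=c$. Suppose that it is not empty. Its elements have the same non-trivial restriction $\chi$ to $S$, and they are all the roots with restriction $\chi$ which vanish at $\lambda_0$. The numbers $(\delta,\gamma)$ are pairwise distinct on $\Phi_c$, and we order $\Phi_c$ by their increasing values.

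Let $Y\subset\bigoplus_{\delta\in\Phi_c}\fg_\delta$ be the projection of $\fh_\chi\cap\bigoplus_{\delta(\lambda_0)\geq0}\fg_\delta$. For $\delta\in\Phi_c$, we have $f_\delta(\gamma)=1$ if and only if $\delta$ indexes the first non-zero coordinate of a vector of $Y$. Likewise, $f_\delta(-\gamma)=1$ if and only if it indexes the last non-zero coordinate of a vector of $Y$. Both sets of indices have $\dim Y$ elements. Moreover, the $i$-th element of the first set is at most the $i$-th element of the second one. Indeed, the vectors of $Y$ which vanish after the latter index form a space of dimension $i$. Therefore
$$\sum_{\delta\in\Phi_c}d(\delta)=0\qquad\text{and}\qquad m_c:=\sum_{\delta\in\Phi_c}d(\delta)(\delta,\gamma)\leq0,$$
and $m_c<0$ unless $d$ vanishes on $\Phi_c$. It follows that
$$q(\sigma+t\gamma)=-\sum_{c\neq0}\sgn(c)\sum_{\delta\in\Phi_c}d(\delta)\big(c+t(\delta,\gamma)\big)^2=-2t\sum_{c\neq0}|c|\,m_c+O(t^2).$$
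Since $d(\beta)\neq0$, this proves \eqref{eq:q}.

Parametrize the unit circle of $\Pi$ by an angle $\theta$ which increases in the direction of $J$. As $\gamma=-J\sigma$, condition \eqref{eq:q} says that $q$ vanishes at $\sigma$ with negative derivative in $\theta$. But $q=a+b\cos(2\theta-\theta_0)$ on the circle, and such a function has at most one zero modulo $\pi$ with negative derivative. This proves the uniqueness.
\end{proof}

\parag
We can now compare two subgroups. Objects attached to $H'$ carry a prime.

\begin{prop}\label{prop:torus}
Let $H$ and $H'$ be spherical subgroups with self-normalizing Lie algebras, and let $T$ be adapted to both. Assume that $H.x$ and $H'.x$ have the same $\alpha$-position for all $x\in\GB^T$ and all $\alpha\in\Delta$. Then $S=S'$, $U_L=U'_L$, and $I(\lambda)=I'(\lambda)$ for every generic $\lambda$.
\end{prop}

\begin{proof}
Call a point $\lambda$ of $\beta^\perp$ {\it regular} if no root other than $\pm\beta$ vanishes at it. The roots which are positive at $\lambda$, together with $\beta$, are then the roots of $B_x$ for some $x\in\GB^T$, and $\beta$ is simple for $B_x$. By Lemma~\ref{lem:fixed}(2), the hypothesis implies that
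\begin{equation}\label{eq:wall}
F_\beta=F'_\beta\quad\text{at the regular points of }\beta^\perp,\ \text{for all }\beta\in\Phi.
\end{equation}

Consider an active hyperplane $\gamma^\perp$ of $H$. Let $O\subset\gamma^\perp$ be the relative interior of the common facet of two cells on which some $F_\beta$ takes different values. By (F1) and (F2), we have $\beta\notin A$, and we may take $\gamma=\beta-\delta$ for a root $\delta$ equivalent to $\beta$. Then $\beta$ and $\delta$ span a plane $\Pi$, and $\Pi\cap A=\RR\gamma$.

By (F2), $F_\beta$ takes different values on the two sides of $\gamma^\perp$ near every point of $O+E_S$. Since $\beta$ is not zero on $E_S$, this set meets $\Pi^\perp=\gamma^\perp\cap\beta^\perp$ in a non-empty open subset. Choose a general point $\lambda_0$ in it. The vectors $J\beta$ and $-J\beta$ lie on opposite sides of $\gamma^\perp$, so $f_\beta(J\beta)\neq f_\beta(-J\beta)$.

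For every $\eta\in\Phi\cap\Pi$, the points $\lambda_0\pm\epsilon J\eta$ are regular in $\eta^\perp$. So $f_\eta(\pm J\eta)=f'_\eta(\pm J\eta)$ by \eqref{eq:wall}. Hence Lemma~\ref{lem:plane} applies to both $H$ and $H'$, with the same form $q$. We obtain $\Pi\cap A'=\RR\gamma$, and so $E_{S'}\subset\gamma^\perp$. Lemma~\ref{lem:active} now gives $E_{S'}\subset E_S$. By symmetry, $S=S'$.

If $\beta\in A$, the constants $F_\beta$ and $F'_\beta$ are equal by \eqref{eq:wall}. This shows that $U_L=U'_L$. Let $\beta\notin A$, and let $C$ be a cell. The open set $C+E_S$ meets $\beta^\perp$, so it contains a regular point of $\beta^\perp$. Both $F_\beta$ and $F'_\beta$ are constant on $C+E_S$, so they agree on $C$.
\end{proof}

\section{Recovering the Lie algebra}\label{sec:lie}

\subsection{The invariants of the open orbit}

In this subsection, $G$ is semisimple and adjoint.

\parag
We recall some facts about the invariants of $G/H$; see \cite{Tim} for a general account. The $H$-orbits in $\GB$ correspond to the orbits of a Borel subgroup in $G/H$. Let $\mathfrak a$ be the space $\mathfrak a(V)$ of the open orbit. It is spanned by the weight lattice of $G/H$. Let $\Val\subset\mathfrak a^*$ be the valuation cone. The {\it spherical roots} are the outer normals to its facets which are primitive in the weight lattice.

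The {\it colors} are the orbits $D$ of codimension one. Let $\Delta(D)$ be the set of simple roots which raise $D$. The order of vanishing of semi-invariant functions along $D$ defines $\rho(D)\in\mathfrak a^*$. Let $\Omega$ be the set of all pairs $(\rho(D),\Delta(D))$. The triple $(\mathfrak a,\Val,\Omega)$ is unchanged when $H$ is replaced by a subgroup of finite index \cite[Section~3.1]{Lo1}. We use the following results.

\begin{itemize}
\item[(a)] The stabilizer in $W$ of the open orbit acts on $\mathfrak a$ through the little Weyl group \cite[Section~6]{Kn95}. The cone $\Val$ is the chamber of this reflection group which contains the image of the antidominant Weyl chamber \cite{Br90,Tim}.
\item[(b)] Let $\alpha\in\Delta(D)$. If the edge has type $U$, then $\rho(D)=\alpha^\vee|_{\mathfrak a}$. Otherwise, $\langle\rho(D),\alpha\rangle=1$. The edge has type $T$ (resp.\ $N$) if and only if $\alpha$ (resp.\ $2\alpha$) is a spherical root. If $\alpha$ or $2\alpha$ is a spherical root, then $\alpha$ raises a color \cite{Lu97}, \cite[Section~30]{Tim}.
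\item[(c)] Suppose that two spherical subgroups have the same weight lattice and the same valuation cone, and that there is a bijection between their colors which preserves $\rho(D)$ and $\Delta(D)$. Then they are conjugate \cite[Theorem~1]{Lo1}.
\item[(d)] If $H$ is self-normalizing, its spherical roots form a basis of its weight lattice \cite{Kn96}, and none of them is distinguished \cite[Theorem~2]{Lo1}. Here, a spherical root $\gamma$ is {\it distinguished} in the following three cases:
\begin{itemize}
\item[(i)] $\gamma$ is simple, and the two colors raised by $\gamma$ have the same image under $\rho$;
\item[(ii)] $\gamma=\alpha_1+\cdots+\alpha_k$ for a subdiagram of type $B_k$, where $k\geq2$ and $\alpha_k$ is short, and $\alpha_2,\dots,\alpha_k$ raise no color;
\item[(iii)] $\gamma$ is the highest short root of a component of type $G_2$.
\end{itemize}
\item[(e)] If $\fh$ is self-normalizing, the closure of $G.\fh$ in the Grassmannian of $\fg$ is smooth \cite[Theorem~1]{Lo2}.
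\end{itemize}

The graph gives direct access only to rational vector spaces. So we need the following variant of (c).

\begin{lemma}\label{lem:losev}
If $\fh$ and $\fh'$ are self-normalizing and $(\mathfrak a,\Val,\Omega)=(\mathfrak a',\Val',\Omega')$, then $\fh$ and $\fh'$ are conjugate.
\end{lemma}

\begin{proof}
We may replace $H$ and $H'$ by $N_G(\fh)$ and $N_G(\fh')$, which are self-normalizing. Since $\Val=\Val'$, their spherical roots agree up to positive factors. Suppose that one of these factors is not $1$. We refer to the list of spherical roots in \cite[Table~1]{Was}. Up to exchanging $H$ and $H'$, there is a spherical root $\gamma$ of $H$ such that $2\gamma$ is one of $H'$. Moreover, $\gamma$ is a simple root, or the sum of the simple roots of a subdiagram $B_k$, or the highest short root of a component $G_2$.

In the first case, $\gamma$ raises only one color of $H'$, so only one pair of $\Omega'=\Omega$ involves $\gamma$. In the second case, the same table shows that $\alpha_2,\dots,\alpha_k$ raise no color of $H'$, and hence no color of $H$. So $\gamma$ is distinguished in all three cases, which contradicts (d). Thus $H$ and $H'$ have the same spherical roots, and therefore the same weight lattice.

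Two distinct colors with the same pair $(\rho(D),\Delta(D))$ would be raised by a common simple root, and this root would be distinguished. So the colors of each group are in bijection with $\Omega$, and (c) applies.
\end{proof}

\parag
We now put the bottom and the top of the graph together.

\begin{prop}\label{prop:lie}
Let $H$ and $H'$ be spherical subgroups with self-normalizing Lie algebras, and let $T$ be adapted to both. Let $\varphi:\Gamma(G/H)\to\Gamma(G/H')$ be a covering such that $\varphi(H.x)=H'.x$ for all $x\in\GB^T$. Then $\fh'=t\fh$ for some $t\in T$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:torus} applies. For $x\in\GB^T$, the torus $S=S'$ is maximal in both $H_x$ and $H'_x$. So $\mathfrak a(\varphi V)=\mathfrak a(V)$ for $V=H.x$. By Proposition~\ref{prop:bottom}(2), \eqref{eq:aW} and \eqref{eq:aT}, this equality holds for all vertices $V$. In particular, $\mathfrak a=\mathfrak a'$.

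The covering is $W$-equivariant, and the preimage of the open orbit is the open orbit. So the two open orbits have the same stabilizer in $W$, and $\Val=\Val'$ by (a).

The covering maps the set of colors onto the set of colors and preserves $\Delta(D)$. Let $\alpha\in\Delta(D)$. If $D$ has $\alpha$-position $\pU^-$, then $\rho(D)=\alpha^\vee|_{\mathfrak a}=\rho(\varphi D)$. Suppose that it has $\alpha$-position $\pT^-$. A semi-invariant function of order zero along $D$ restricts to a non-zero semi-invariant function on $D$. So the kernel of $\rho(D)$ is contained in $\mathfrak a(D)$. By \eqref{eq:aT} and (b), $\rho(D)$ is the linear form on $\mathfrak a=\mathfrak a(D)\oplus\QQ\alpha$ which is zero on $\mathfrak a(D)$ and equal to $1$ at $\alpha$. The same description holds for $\rho(\varphi D)$. Hence $\Omega=\Omega'$, and Lemma~\ref{lem:losev} shows that $\fh'\in G.\fh$.

Let $X$ be the closure of $G.\fh$ in the Grassmannian. By (e), $X$ is smooth, and so is $X^S$. The points $\fh$ and $\fh'$ lie in $X^S$. By \eqref{eq:lim} and Proposition~\ref{prop:torus}, they have the same limit under a generic one-parameter subgroup of $T$. So they lie in the same connected component $Z$ of $X^S$. Being smooth, $Z$ is irreducible, and its open subset $Z\cap G.\fh$ is connected. The orbits of $L=G^S$ are open in $(G.\fh)^S$. Hence $\fh'=l\fh$ for some $l\in L$.

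Take $S$-invariants in this equality. Since $U_L=U'_L$, the element $l$ normalizes $S\times U_L$, and hence $U_L$. So $l=tu$ with $t\in T$ and $u\in U_L\subset H$. We conclude that $\fh'=t\fh$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $H$ has infinite index in its normalizer, we replace it by $\widehat H$, which has the same orbits. We do the same for $H'$. Then $\fh$ and $\fh'$ are self-normalizing, and in particular they contain the center of $\fg$. The center of $G$ acts trivially on $\GB$, so we may assume that $G$ is adjoint. We are free to replace $H'$ by a conjugate, provided that we compose $\varphi$ with the corresponding translation.

Choose tori $T$ and $T'$ adapted to $H$ and $H'$, and a point $x\in\GB^T$. By Proposition~\ref{prop:bottom}(1), $\varphi(H.x)=H'.x'$ for some $x'\in\GB^{T'}$. The pairs $(B_x,T)$ and $(B_{x'},T')$ are conjugate, so we may assume that $x'=x$ and $T'=T$. Since $\varphi$ is $W$-equivariant, Lemma~\ref{lem:fixed}(1) gives
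\begin{equation}\label{eq:base}
\varphi(H.y)=H'.y\qquad\text{for all }y\in\GB^T .
\end{equation}
By Proposition~\ref{prop:lie}, $\fh'=t\fh$ for some $t\in T$. Conjugating $H'$ by $t^{-1}$ does not affect \eqref{eq:base}. So we may assume that $H$ and $H'$ have the same neutral component $K$.

Consider the two maps $K.y\mapsto\varphi(H.y)$ and $K.y\mapsto H'.y$. They are coverings from $\Gamma(G/K)$ to $\Gamma(G/H')$, and they agree at the vertex $K.x$ of the bottom. By Proposition~\ref{prop:bottom}(2), they agree everywhere. So $\varphi(H.y)=H'.y$ for all $y\in\GB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cons}]
If $\varphi$ is bijective, the element $g$ of Theorem~\ref{th:main} maps each $H$-orbit onto an $H'$-orbit. So it conjugates $\widehat H$ onto $\widehat{H'}$. Conversely, an element which conjugates these groups induces an isomorphism of the graphs. This proves (1).

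A spherically closed subgroup $H$ contains $N_G(H)^\circ$. Apply the last assertion of Theorem~\ref{th:main} to the identity map $\Gamma(G/H)\to\Gamma(G/\widehat H)$. It shows that $H$ and $\widehat H$ have the same dimension. So $\widehat H\subset N_G(H)$ by \eqref{eq:norm}. Since $\widehat H$ stabilizes each color, it equals $H$. This proves (2).

By the proof of (1), the natural map $N_G(\widehat H)\to\Aut\Gamma(G/H)$ is surjective. Its kernel is $\widehat H$ by definition. Together with (2), this proves (3).

Finally, apply Theorem~\ref{th:main} to $\widehat H$ and $\widehat{H'}$. Up to conjugacy, these groups have the same Lie algebra and $\varphi(H.x)=H'.x$ for all $x$. Each $H'$-orbit is then a union of $H$-orbits, so $\widehat H\subset\widehat{H'}$. By \eqref{eq:norm}, $\widehat{H'}\subset N_G(\widehat H)$. Hence $\varphi$ is the quotient by the group of automorphisms $\widehat{H'}/\widehat H$, which proves (4).
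\end{proof}

\end{document}
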